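\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\dL}{\mathcal{L}_f}

\title{\textsc{Parabolic frequency on Ricci flows\\ without the Bochner formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the Baldauf--Kim frequency monotonicity theorem for the heat equation on a Ricci flow. The product rule and integration by parts express the derivative of the frequency as a sum of two nonnegative terms, from which both monotonicity and the equality case can be read off. The same formula yields backwards uniqueness, also for more general parabolic equations. Complete noncompact flows are covered with no curvature assumption beyond the Bakry--\'Emery upper bound in the theorem.
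\end{abstract}

\section{Introduction}

A frequency function compares the energy of a solution with its size, and its monotonicity limits how fast the solution can decay. The idea goes back to Almgren's work on harmonic functions \cite{A}, and Garofalo--Lin \cite{GL} developed it into a method for unique continuation.

For the heat equation, Poon \cite{Po} introduced a frequency weighted by the backwards heat kernel. Colding--Minicozzi \cite{CM1} proved a version for drift heat equations on any static manifold, and Li--Wang \cite{LW} treated Ricci flows on surfaces. The theorem for Ricci flows of all dimensions is due to Baldauf--Kim \cite{BK}. It was extended to the Ricci-harmonic flow by Li--Li--Xu \cite{LLX}, and Li--Zhang \cite{LZ} made its correction factor explicit under curvature assumptions.

Let $(M^n,g(t))$, $t\in[t_0,t_1)$, be a complete connected Ricci flow and set $\tau=t_1-t$. Let $K=(4\pi\tau)^{-\frac n2}e^{-f}$ be a conjugate heat kernel based at time $t_1$. Write $d\nu=K\,dV$ for the associated probability measure and $\dL=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$ for the drift Laplacian. Fix $[a,b]\subset[t_0,t_1)$ and suppose that
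\begin{equation}\label{BE}
\Ric_f:=\Ric+\Hess_f\le\frac{\kappa}{2\tau}\,g
\end{equation}
for an integrable function $\kappa=\kappa(t)$ on $[a,b]$. For a smooth function $u$ on $M\times[a,b]$, put
\[
I=\int_M u^2\,d\nu,\qquad E=\int_M|\nabla u|^2\,d\nu,\qquad A=\tau\,e^{\int_a^t\frac{1-\kappa}{\tau}}.
\]
At times when $I>0$, the \emph{parabolic frequency} of $u$ is\footnote{This is the definition in \cite[\S2]{BK}, for which the theorem is proved there. The introduction of the arXiv version prints the exponent with the opposite sign.}
\begin{equation}\label{U}
U=Ac,\qquad\text{where}\quad c=-E/I.
\end{equation}
The only growth condition imposed on $u$ is
\begin{equation}\label{growth}
\sup_{[a,b]}\,(I+E)<\infty,
\end{equation}
which is automatic if $M$ is closed. In \cite{BK} it is assumed that $u,\partial_tu\in W^{2,2}(d\nu)$ at each time, and $I$ and $E$ are treated as differentiable functions of $t$, which presupposes \eqref{growth}. Appendix \ref{sec:example} shows that some such uniformity in time is necessary.

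\begin{theorem}[Frequency monotonicity]\label{main}
Let $u$ solve $\partial_tu=\Delta u$ and satisfy \eqref{growth}. Then $U$ is nondecreasing on every interval where $I>0$. If $U'(t)=0$ at some time $t$, then at that time $\dL u=c(t)u$, with $c(t)=e^{-\int_a^t\frac{1-\kappa}{\tau}}\,U(t)/\tau(t)$.
\end{theorem}

On a closed manifold, both assertions are contained in the identity
\begin{equation}\label{identity}
U'=\frac{2A}{I}\int_M\Big[(\dL u-cu)^2+\Big(\frac{\kappa}{2\tau}g-\Ric_f\Big)(\nabla u,\nabla u)\Big]\,d\nu .
\end{equation}
The proofs in \cite{BK,LLX} use the Bochner formula to express $E'$ through $|\Hess_u|^2$. They then remove the Hessian again with an integrated drift Bochner formula, and finish with the Cauchy--Schwarz inequality and its equality case. All of these steps can be omitted if one differentiates along $\partial_t-\nabla f$. The tensor $\Ric_f$ then enters simply as the rate of change of the metric, and no curvature identity is needed.

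The ingredients have precedents. The vector field $\partial_t-\nabla f$ is the time direction of Perelman's measure-preserving gauge \cite[\S1]{Pe}. The closest earlier work is that of Colding--Minicozzi. The argument below is a time-dependent version of \cite{CM1}, and the formula \eqref{IE} for $E'$ appears, in Perelman's gauge and up to rescaling, as an intermediate step in \cite[\S3]{CM2}. There it is combined with the drift Bochner formula to estimate eigenvalues. Writing the derivative of a Dirichlet quotient as a square is a classical device in backwards uniqueness \cite{BT,G}. The contribution here is to show that these suffice for Theorem \ref{main}, and that on a noncompact manifold the bound \eqref{BE} itself supplies the cutoff functions needed to justify the computation.

The two applications in \cite{BK} follow as well.

\begin{corollary}[Backwards uniqueness]\label{BU}
If $u$ is as in Theorem \ref{main} and $u(\cdot,b)=0$, then $u$ vanishes on $M\times[a,b]$.
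\end{corollary}

\begin{theorem}[More general heat operators]\label{general}
Suppose that $u$ satisfies \eqref{growth} and $|(\partial_t-\Delta)u|\le C(t)(|\nabla u|+|u|)$, with $C\in L^2(a,b)$. If $u(\cdot,b)=0$, then $u$ vanishes on $M\times[a,b]$.
\end{theorem}

Section \ref{sec:heat} proves Theorem \ref{main} and Corollary \ref{BU}, and Section \ref{sec:general} proves Theorem \ref{general}. The cutoff argument for noncompact flows, a point left implicit in \cite{BK}, is carried out in Appendix \ref{sec:complete}.

\section{The heat equation}\label{sec:heat}

Let $R$ denote the scalar curvature. The equations in force are
\[
\partial_tg=-2\Ric,\qquad \partial_t(dV)=-R\,dV,\qquad \partial_tK=-\Delta K+RK .
\]
Since $\dL u=K^{-1}\Div(K\nabla u)$, integration by parts gives $\int w\,\dL u\,d\nu=-\int\langle\nabla w,\nabla u\rangle\,d\nu$ for compactly supported $w$. For any function $w$, write
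\[
\dot w=\partial_tw-\langle\nabla f,\nabla w\rangle .
\]
In this notation the heat equation reads $\dot u=\dL u$.

\begin{lemma}\label{lem}
For smooth functions $u$ and $w$, with $w$ compactly supported in $M\times[a,b]$,
\begin{align}
\frac{d}{dt}\int_Mw\,d\nu&=\int_M\dot w\,d\nu,\label{transport}\\
\big(|\nabla u|^2\big)^{\textstyle\cdot}&=2\Ric_f(\nabla u,\nabla u)+2\langle\nabla u,\nabla\dot u\rangle.\label{product}
\end{align}
\end{lemma}

\begin{proof}
Since $\partial_t(d\nu)=-\Delta K\,dV=\Div(K\nabla f)\,dV$, one integration by parts gives \eqref{transport}. For \eqref{product}, take the difference of the product rules
\begin{align*}
\partial_t|\nabla u|^2&=2\langle\nabla u,\nabla\partial_tu\rangle+2\Ric(\nabla u,\nabla u),\\
\langle\nabla f,\nabla|\nabla u|^2\rangle=2\Hess_u(\nabla f,\nabla u)&=2\big\langle\nabla u,\nabla\langle\nabla f,\nabla u\rangle\big\rangle-2\Hess_f(\nabla u,\nabla u).\qedhere
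\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $M$ is taken to be closed and $\kappa$ continuous; Appendix \ref{sec:complete} justifies the computation in general. By Lemma \ref{lem} and integration by parts,
\begin{equation}\label{IE}
I'=2\int_Mu\dot u\,d\nu,\qquad E'=2\int_M\big(\Ric_f(\nabla u,\nabla u)-\dot u\,\dL u\big)\,d\nu .
\end{equation}
Since $A'=-\frac\kappa\tau A$, differentiating $U=-AE/I$ gives
\begin{equation}\label{key}
\frac{I}{A}\,U'=\frac\kappa\tau E-E'-cI'
=2\int_M\Big[\dot u\,(\dL u-cu)+\Big(\frac{\kappa}{2\tau}g-\Ric_f\Big)(\nabla u,\nabla u)\Big]\,d\nu .
\end{equation}
The function $\dL u-cu$ is orthogonal to $u$, because $\int u\,\dL u\,d\nu=-E=cI$. So the factor $\dot u=\dL u$ in \eqref{key} may be replaced by $\dL u-cu$, and this is \eqref{identity}. By \eqref{BE}, it follows that $U'\ge0$, and that $U'(t)=0$ forces $\dL u=cu$ with $c=U/A$.
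\end{proof}

The proof applies unchanged to any family of metrics, with $-\frac12\partial_tg$ and its trace in place of $\Ric$ and $R$. In particular it applies to the Ricci-harmonic flow considered in \cite{LLX}.

\begin{proof}[Proof of Corollary \ref{BU}]
Suppose that $I(s)>0$ for some $s$. For as long as $I$ stays positive after time $s$,
\[
(\log I)'=2c=2U/A\ge2U(s)/A .
\]
The right side is bounded on $[s,b]$ and $I$ is continuous, so $I$ cannot reach zero. Hence $I(b)>0$.
\end{proof}

\section{More general parabolic equations}\label{sec:general}

The derivation of \eqref{key} did not use the heat equation. For a general $u$, set $h=(\partial_t-\Delta)u$ and $r=\dL u-cu$. Then $\dot u=r+cu+h$ and $r$ is orthogonal to $u$, so \eqref{key} and \eqref{BE} give
\begin{equation}\label{inhom}
U'\ge\frac{2A}{I}\int_Mr\,(r+h)\,d\nu .
\end{equation}
Appendix \ref{sec:complete} proves this for complete flows, in integrated form, whenever \eqref{growth} holds and $h\in L^2(d\nu\,dt)$.

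\begin{proof}[Proof of Theorem \ref{general}]
The hypothesis gives $\int h^2\,d\nu\le2C^2(I+E)$, so $h\in L^2(d\nu\,dt)$. Suppose that $I(s)>0$, and consider the largest interval starting at $s$ on which $I>0$. There $I+E=(1-c)I$. Since $r(r+h)\ge-h^2/4$, inequality \eqref{inhom} yields
\[
U'\ge-C^2(A-U)\ge-C^2\Big(\max_{[a,b]}A-U\Big).
\]
By Gronwall's inequality $U$, and hence $c$, is bounded below on this interval. Therefore
\[
(\log I)'=2c+\frac2I\int_Muh\,d\nu\ge2c-1-2C^2(1-c)
\]
has an integrable lower bound. Thus $I$ cannot reach zero, and $I(b)>0$.
\end{proof}

\appendix
\section{Complete flows}\label{sec:complete}

Now $M$ need not be compact and $\kappa$ is only integrable. Besides the conjugate heat equation and \eqref{BE}, the only property of $K>0$ used is that $\nu(M)=1$ at every time.\footnote{For the conjugate heat kernel of a complete Ricci flow, this is the statement that Brownian motion along the backwards flow does not explode \cite[Theorem 1]{KP}.} For $a\le s<t\le b$, write $[F]_s^t=F(t)-F(s)$, and let $\iint$ denote the integral over $M\times[s,t]$ against $d\nu\,dt$. The following proposition replaces \eqref{IE}.

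\begin{proposition}\label{prop}
Suppose that $u$ satisfies \eqref{growth} and $h=(\partial_t-\Delta)u\in L^2(d\nu\,dt)$. Then $\dot u,\dL u\in L^2(d\nu\,dt)$, the identity $\int u\,\dL u\,d\nu=-E$ holds at almost every time, and for all $s<t$,
\begin{equation}\label{IEweak}
[I]_s^t=2\iint u\dot u,\qquad [E]_s^t\le\iint\Big(\frac\kappa\tau|\nabla u|^2-2\dot u\,\dL u\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Cutoffs.} Fix $p\in M$ and let $\rho(x,t)=d_{g(t)}(p,x)$. Closed balls are compact at each time, and on a compact set the metrics vary smoothly. So $\rho$ is proper and locally Lipschitz on $M\times[a,b]$. At an interior point of differentiability with $x\ne p$, let $\sigma$ be a unit speed minimizing geodesic from $p$ to $x$. Then $\nabla\rho=\sigma'(\rho)$. Also $\partial_t\rho=-\int_\sigma\Ric(\sigma',\sigma')$, since the length of $\sigma$, as a function of time, touches $\rho(x,\cdot)$ from above (cf.\ \cite[\S8]{Pe}). The derivative of $\langle\nabla f,\sigma'\rangle$ along $\sigma$ is $\Hess_f(\sigma',\sigma')$, so \eqref{BE} gives
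\[
\dot\rho=-\int_\sigma\Ric_f(\sigma',\sigma')-\langle\nabla f(p),\sigma'(0)\rangle\ge-m(t)(1+\rho),
\qquad m=\frac{|\kappa|}{2\tau}+|\nabla f|(p,\cdot)\in L^1(a,b).
\]
For $j\ge1$, the functions $\chi_j=\min\{1,(2-\rho/j)_+\}$ are Lipschitz, have compact support, and increase to $1$. Almost everywhere, $|\nabla\chi_j|\le1/j$ and $\dot\chi_j\le3m\,\mathbf 1_{\{\rho>j\}}$. By dominated convergence and \eqref{growth},
\begin{equation}\label{cut}
\iint(\dot\chi_j)_+\,\big(1+|\nabla u|^2\big)\to0\qquad\text{as }j\to\infty .
\end{equation}
By approximation, the time integral of \eqref{transport} holds for compactly supported Lipschitz $w$.

\emph{The energy.} Take $w=\chi_j^2|\nabla u|^2$. Using \eqref{product}, \eqref{BE}, \eqref{cut} and integration by parts,
\begin{equation}\label{local}
\Big[\int_M\chi_j^2|\nabla u|^2\,d\nu\Big]_s^t\le\iint\Big(\frac\kappa\tau\chi_j^2|\nabla u|^2-2\chi_j^2\,\dot u\,\dL u-4\chi_j\dot u\,\langle\nabla\chi_j,\nabla u\rangle\Big)+o(1).
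\end{equation}
Since $\dL u=\dot u-h$, the last two terms of the integrand sum to at most $-\chi_j^2\dot u^2+(|h|+2|\nabla u|)^2$. Thus $\iint\chi_j^2\dot u^2$ is bounded independently of $j$, and so $\dot u,\dL u\in L^2(d\nu\,dt)$. Letting $j\to\infty$ in \eqref{local} now gives the inequality in \eqref{IEweak}. At any time when $\dL u\in L^2(d\nu)$, letting $j\to\infty$ in $\int\chi_ju\,\dL u\,d\nu=-\int\langle\nabla(\chi_ju),\nabla u\rangle\,d\nu$ gives $\int u\,\dL u\,d\nu=-E$.

\emph{The norm.} Since $\nu(M)=1$, taking $w=\chi_j$ shows that $\iint\dot\chi_j=[\int\chi_j\,d\nu]_s^t\to0$. Together with \eqref{cut}, this gives $\iint|\dot\chi_j|\to0$. Now take $w=\chi_j\min\{u^2,N\}$, and let first $j\to\infty$ and then $N\to\infty$. As $u\dot u$ is integrable, the result is the equality in \eqref{IEweak}.
\end{proof}

\begin{proof}[Completion of the proofs]
By \eqref{IEweak}, $I$ is absolutely continuous, and $E$ is the sum of an absolutely continuous function and a nonincreasing one. On a compact interval where $I>0$, the factor $A/I$ is positive and absolutely continuous. So the product rule for $U=-(A/I)E$ holds in the sense of Stieltjes integrals, and the computation \eqref{key} gives, with $r=\dL u-cu$,
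\[
[U]_s^t\ge\iint\frac{2A}{I}\,\dot u\,r=\iint\frac{2A}{I}\,r\,(r+h).
\]
This is the integrated form of \eqref{inhom}. The formulas for $(\log I)'$ used above hold almost everywhere, which suffices since $I$ is absolutely continuous.

If $h=0$, then $[U]_s^t\ge\int_s^tQ$ with $Q=\frac{2A}{I}\int_Mr^2\,d\nu\ge0$, so $U$ is nondecreasing. Suppose that $U'(t)=0$ at some time $t$. Then $c=U/A$ is continuous at $t$, so $Q$ is lower semicontinuous at $t$ by Fatou's lemma. Taking difference quotients gives $0=U'(t)\ge Q(t)$. Hence $\dL u=c(t)u$ at time $t$.
\end{proof}

\section{The growth condition}\label{sec:example}

The following example, a version of one due to Chung--Kim \cite{CK}, shows that \eqref{growth} cannot be replaced by finiteness of Sobolev norms at each separate time. Let $\Gamma$ be the boundary of the half-strip $\{\operatorname{Re}z\ge0,\ |\operatorname{Im}z|\le\pi\}$. For $x\in\R$ and $t>0$, set
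\[
v(x,t)=\operatorname{Re}\frac1{2\pi i}\int_\Gamma(4\pi t)^{-\frac12}e^{-(x-z)^2/4t}\exp(e^z)\,dz .
\]
On the horizontal sides $\exp(e^z)=\exp(-e^{\operatorname{Re}z})$. So $v$ solves the heat equation, and at each $t>0$ it is bounded together with each of its derivatives. By Cauchy's theorem the vertical side can be moved to $\operatorname{Re}z=N$ for any $N>0$, after which $|e^{-(x-z)^2/4t}|\le e^{-3\pi^2/4t}$ for $x\le N-2\pi$. Hence $v$ extends smoothly by zero to $t\le0$. For $t>0$ it is not constant in $x$, because
\[
\int_\R v\,dx=\operatorname{Re}\frac1{2\pi i}\int_\Gamma\exp(e^z)\,dz=\pm1 .
\]
Here the horizontal sides cancel, and the vertical side is evaluated by the mean value property.

Now consider $u=1+v$ on the Gaussian soliton, with $t_1=1$ and $\kappa\equiv1$. Then $u,\partial_tu\in W^{2,2}(d\nu)$ and $I>0$ at every time, yet $U=0$ for $t\le0$ and $U<0$ for $0<t<1$.

\end{document}
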